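\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bas}{\mathbf{e}}
\newcommand{\QED}{\hfill$\Box$}
\newcommand{\sect}[1]{\vspace{2ex}\noindent{\Large\bf #1}\par\nopagebreak\vspace{1ex}}
\newcommand{\res}[2]{\par\noindent{\bf #1}\ \ {\sl #2}\par}

\begin{document}

\hfill{\footnotesize Claude. Autonomous unpublished manuscript}

\begin{center}
{\large\bf The numbers game and collisions of hard balls}
\end{center}

\begin{abstract}
Finitely many identical hard balls that move freely in Euclidean space and
collide elastically can collide only a bounded number of times. Burago and
Ivanov showed that from dimension three on this number can be exponential in
the number $n$ of balls. In the plane the lower bound has remained cubic. We
show that $n$ identical discs in the plane can collide $2^{\lfloor n/2\rfloor}$
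times, so the line is the only Euclidean space in which the growth is
polynomial. In dimension $d$ the same construction gives about $2^{(1-1/d)n}$
collisions. A second construction gives at least $2^{c\sqrt{d}\,n}$ collisions
for large $n$, and $n^{(1/4-o(1))n}$ collisions in dimension $O(\log^2 n)$.
Hence no exponential upper bound holds uniformly in the dimension. The proofs
treat the collisions in a tight cluster of balls as the moves of a numbers game
with real amplitudes, and solve one family of such games exactly.

\begin{center}
{\small\bf Keywords:}\ numbers game, hard balls, elastic collisions,
semi-dispersing billiards, Perron--Frobenius theory, middle levels graph
\end{center}
\end{abstract}

\sect{1.\ \ Introduction}

Let $n$ balls of the same size and mass move in $\R^d$, along straight lines
between elastic collisions. Write $N(n,d)$ for the largest possible number of
collisions. The problem of bounding this number goes back to Sinai. On the line
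the balls simply exchange velocities, and $N(n,1)=n(n-1)/2$. This paper gives
two lower bounds for $d\geq 2$ (Theorems 2.1 and 4.1). Both are obtained by
playing the ``numbers game.''

In the numbers game each node of a graph holds a real number. A node whose
number is positive may be fired. Firing negates that number and adds fixed
multiples of it to the numbers at the neighboring nodes. For a cluster of
touching balls, take the contacts as nodes, and give each contact the speed at
which its two balls approach each other. An elastic collision is then exactly a
firing. Donnelly and Eriksson \cite{DE} decide when the game terminates by
comparing the spectral radius of a nonnegative matrix with $2$, using a positive
vector that is balanced at each node. In our games each node is fired at
evenly spaced times, with spacings that halve repeatedly along the graph. These
games yield a similar vector, balanced at every node but one. The
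one unbalanced node keeps the spectral radius below $2$, which allows the game
to be played by actual balls.

Our first main result (Theorem 2.1) answers the question: can identical discs in
the plane collide exponentially many times? They can, and
$N(n,2)\geq 2^{\lfloor n/2\rfloor}$ for $n\geq 6$. The best earlier planar bound
known to us is $n^3/27$, due to Burdzy and Duarte \cite{BD}. For $d\geq 3$,
Burago and Ivanov \cite{BI} proved a lower bound of order $2^{n/2}$. Theorem 2.1
raises this to order $2^{2n/3}$ in space and $2^{(1-1/d)n}$ in general.

Our second main result (Theorem 4.1) concerns large dimensions. It shows that
the exponential rate of $N(n,d)$ is at least of order $\sqrt d$, and that
$N(n,d)\geq n^{(1/4-o(1))n}$ once $d\geq 17(\log_2 n)^2$. We know of no earlier
superexponential lower bound for identical balls in any dimension.

The number of collisions in each individual motion was shown to be finite by
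Vaserstein \cite{Va}. Burago, Ferleger and Kononenko \cite{BFK} found the first
bound depending only on $n$, of the form $\exp(O(n^2\log n))$. Burdzy \cite{Bu}
lowered it to $\exp(c(d)\,n\log n)$ in fixed dimension. Together with Theorem
2.1 this gives $N(n,d)=\exp(n^{1+o(1)})$ for every fixed $d\geq 2$.

Our work is closest to \cite{BI}. From that paper we take the passage to the
tangent cone at a configuration of touching balls, and the plan of arranging
collisions at dyadic times along a tree of balls. There the contact directions
at a ball are nearly perpendicular, and the interaction between contacts is
treated as a perturbation. Three such directions need three dimensions. What is
new here is an exact solution that needs no smallness of the interaction, so
that the contact directions at a ball may be linearly dependent.

The numbers game is due to Mozes \cite{Mo}. The collision dynamics of a fixed
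cluster has been studied as ``pinned billiard balls'' by Athreya, Burdzy and
Duarte \cite{ABD}, and we recall that L.~Chen used a game of this kind for
unequal point masses on a line.

\sect{2.\ \ Definitions and the first main result}

All balls have diameter $1$ and mass $1$. A {\em configuration} is a list
$x=(x_1,\ldots,x_n)$ of centers in $\R^d$ with $|x_i-x_j|\geq 1$ for $i\neq j$.
In a {\em motion} the balls travel with constant velocities, except that two
colliding balls exchange the components of their velocities along the line of
centers. We consider only motions on a compact time interval that have finitely
many collisions, no two at the same moment. Then $N(n,d)$ is the supremum of the
number of collisions in a motion of $n$ balls in $\R^d$. It is nondecreasing in
$d$. It is nondecreasing in $n$ as well, since a resting ball can be added far
away.

A {\em contact} of a configuration $x$ is a pair $e=\{i,j\}$ with $|x_i-x_j|=1$.
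Its {\em direction} at ball $i$ is the unit vector $x_j-x_i$. Its {\em normal}
$n_e\in(\R^d)^n$ has $x_i-x_j$ in place $i$, has $x_j-x_i$ in place $j$, and is
zero elsewhere. The {\em contact matrix} of $x$ is the Gram matrix
$M_{ef}=\langle n_e,n_f\rangle$. Thus $M_{ee}=2$, and $M_{ef}=0$ for disjoint
contacts. If $e\neq f$ share a ball, then $M_{ef}$ is the inner product of their
directions at that ball.

Let $M$ be any real symmetric matrix, indexed by a finite set $E$ of {\em nodes},
whose diagonal entries are $2$. Its other entries are called {\em amplitudes}. A
{\em position} is a vector $\lambda\in\R^E$. If $\lambda_e>0$, then to {\em fire}
$e$ is to apply the map
\[\lambda_f\longmapsto\lambda_f-M_{ef}\lambda_e\qquad(f\in E).\]
Now suppose $M$ is a contact matrix and $v\in(\R^d)^n$ lists the velocities of
the balls. Set $\lambda_e=-\langle n_e,v\rangle$. A collision at $e$ reflects $v$
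in the hyperplane $n_e^\perp$, so it replaces $v$ by $v+\lambda_en_e$. Its effect
on $\lambda$ is to fire $e$. For example, three touching balls in a straight row
give the numbers game on the Dynkin diagram $\mathsf{A}_2$.

Moving balls cannot choose the order of their collisions, since the order is
decided by the gaps between them. So we keep track of the gaps too. A
{\em timed game} for $M$ is a continuous piecewise linear map
$g:[t_-,t_+]\to\R_{\geq0}^E$ with the following properties, where $\lambda:=-g'$.
\begin{itemize}
\item[(T1)] There are finitely many pairs $(e,t)$ with $g_e(t)=0$, and each has
$t_-<t<t_+$.
\item[(T2)] If $g_e(t)=g_f(t)=0$ and $e\neq f$, then $M_{ef}=0$.
\item[(T3)] For every node $f$ and every $t_-<t<t_+$,
\[\lambda_f(t+)=\lambda_f(t-)-\sum_{e\,:\,g_e(t)=0}M_{ef}\,\lambda_e(t-).\]
\end{itemize}
When $g_e(t)=0$ we say that $e$ is fired at time $t$. This firing is legal,
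because $g_e$ is positive just before $t$ and so $\lambda_e(t-)>0$. By (T2),
simultaneous firings commute. The {\em length} of the game is the number of
pairs in (T1).

Here is our first main result.

\res{Theorem 2.1}{Let $d\geq2$ and $n\geq 2d+2$, and put
$K=\lfloor(n-2)/d\rfloor$. Then
\[N(n,d)\geq 2^{(d-1)K+1}.\]
In particular, $N(n,2)\geq 2^{\lfloor n/2\rfloor}$ for all $n\geq 6$.}

The proof occupies \S 3. Theorem 4.1 is a stronger bound for large $d$.

\sect{3.\ \ Proof of the first main result}

Step 1 turns timed games into motions. Steps 2 to 4 produce long timed games for
a certain class of matrices. These four steps are used again in \S 4. Steps 5
and 6 find a matrix of this class among the contact matrices in $\R^d$.

\underline{Step 1: From games to motions.}
The next lemma is a form of the tangent cone reduction of \cite{BI}. We include
a proof.

\res{Lemma 3.1}{Suppose the contact matrix $M$ of a configuration $x$ of $n$
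balls in $\R^d$ is positive definite and has a timed game of length $L\geq1$.
Then $N(n,d)\geq L$.}

{\em Proof.} First we remove simultaneous firings. Choose times
$t_-=t_0<t_1<\cdots<t_r=t_+$ at which nothing is fired, with exactly one firing
time between $t_{i-1}$ and $t_i$. Let $Z_i$ be the set of nodes fired at that
time. Call $(g(t),\lambda(t))$ the {\em state} at time $t$, and write $M_e$ for
row $e$ of $M$. For $(G,\Lambda)$ near the state at $t_{i-1}$, consider the path
\[t_{i-1}+h\ \longmapsto\ G-h\Lambda+\sum_{e\in Z_i}\max(0,\,h\Lambda_e-G_e)\,M_e
\qquad(0\leq h\leq t_i-t_{i-1}).\]
By (T2), its coordinate at $e\in Z_i$ is $|G_e-h\Lambda_e|$. Its other
coordinates are positive by continuity. So this path is a timed game that fires
each $e\in Z_i$ once, at $h=G_e/\Lambda_e$. Its final state is
$\big(R(G-(t_i-t_{i-1})\Lambda),\,R\Lambda\big)$, where $R$ is the involution
$y\mapsto y-\sum_{e\in Z_i}y_eM_e$. This is an invertible linear function of
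$(G,\Lambda)$.

It follows that every state near the given one at $t_-$ starts a timed game of
length $L$. Two of its firings coincide only if $G_e\Lambda_f=G_f\Lambda_e$ holds
at some $t_{i-1}$ for distinct $e,f\in Z_i$. The initial states for which this
happens lie in finitely many proper quadrics. We may therefore assume that the
firing times are distinct.

Since $M$ is positive definite, the normals $n_e$ are linearly independent.
Choose $\xi(t_-)$ and $\xi'(t_-)$ in $(\R^d)^n$ so that
$\langle n_e,\xi\rangle=g_e$ and $\langle n_e,\xi'\rangle=g_e'$ at time $t_-$, for
all $e$. Continue $\xi$ as a billiard trajectory in the cone where all
$\langle n_e,\xi\rangle\geq0$. By (T3) we have $\langle n_e,\xi(t)\rangle=g_e(t)$
throughout. So $\xi$ has $L$ reflections. Each is transversal and takes place at
a point lying on just one wall.

Now let $\delta>0$. Write the centers of the balls as $x+\delta\xi$, and measure
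time in units of $\delta$. For a contact $e=\{i,j\}$, the two balls do not
overlap exactly when
\[F_e^\delta(\xi):=\langle n_e,\xi\rangle+\tfrac{\delta}{2}\,|\xi_i-\xi_j|^2\geq0.\]
For $\xi$ in a bounded set and $\delta$ small, all other pairs of balls stay
apart. A motion of the balls is then a billiard trajectory in the region where
all $F^\delta_e\geq0$. The functions $F^\delta_e$ are smooth in $(\delta,\xi)$,
and at $\delta=0$ they define the cone. By the implicit function theorem, a
transversal reflection at a single wall persists under small changes of $\delta$
and of the incoming state, and the outgoing state varies continuously. Away from
its own reflections each $F_e^\delta$ stays positive, by compactness. Applying
this to the $L$ reflections in turn, we obtain for small $\delta$ a motion with
$L$ collisions.\QED

\underline{Step 2: Doubling matrices.}
Fix integers $s\geq2$ and $K\geq2$. As nodes take the pairs $(k,j)$ with
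$1\leq k\leq K$ and $0\leq j\leq s$, where $(k,s)$ and $(k+1,0)$ are the same
node for $k<K$. There are $Ks+1$ nodes. The nodes $(k,0),\ldots,(k,s)$ form the
$k$th {\em star}, and $(1,0)$ is the {\em root}.

A symmetric matrix $M$ on these nodes, with diagonal entries $2$, is a
{\em doubling matrix of type} $(s,K)$ if the following holds. First, $M_{ef}=0$
whenever $e$ and $f$ lie in no common star. Second, there are positive numbers
$p_e$, one for each node, and positive numbers $a_{k,j}$, for $1\leq k\leq K$ and
$1\leq j\leq s$, such that
\begin{align}
M_{(k,i),(k,j)}&=-\frac{a_{k,j}}{p_{k,i}\,p_{k,j}} &&(0\leq i<j\leq s),\tag{D1}\\
2p_{k,j}^2&=\sum_{l=j}^{s}2^{\,l-j}a_{k,l} &&(1\leq j<s),\tag{D2}\\
2p_{k,s}^2&=a_{k,s}+2p_{k+1,1}^2 &&(\text{where }p_{K+1,1}:=0),\tag{D3}\\
p_{1,1}&<p_{1,0}.\tag{D4}
\end{align}

Each node $e$ will be fired at the points of an arithmetic progression $T_e$.
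Put $h_k=2^{-(s-1)(k-1)}$ and
\[T_{k,0}=h_k(\Z+\tfrac12),\qquad T_{k,1}=h_k\Z,\qquad
T_{k,j}=2^{1-j}h_k(\Z+\tfrac12)\quad(2\leq j\leq s).\]
Note that $T_{k,s}=T_{k+1,0}$, as is required. Let $\tau_e$ be the spacing of
$T_e$. A {\em cell} of $e$ is an open interval between consecutive points of
$T_e$. The effect on $e$ of the other nodes is recorded by the nonnegative
measure
\[\phi_e:=\sum_{f\neq e}(-M_{ef})\,p_f\sum_{t\in T_f}\delta_t ,\]
where $\delta_t$ is the unit point mass at $t$.

\res{Lemma 3.2}{Let $M$ be a doubling matrix. (1) If $e\neq f$ lie in a common
star, then $T_e\cap T_f=\emptyset$. (2) On each cell of $e$, the measure $\phi_e$
is symmetric about the midpoint of the cell. (3) If $e$ is not the root, each
cell of $e$ has $\phi_e$-mass $2p_e$. If $e$ is the root, each cell has mass
$2p_{1,1}^2/p_e$, which is less than $2p_e$.}

{\em Proof.} By induction on $j\geq2$, the sets $T_{k,0},\ldots,T_{k,j-1}$
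partition $2^{1-j}h_k\Z$, and this set is disjoint from $T_{k,j}$. This proves
(1). It also shows that $T_{k,0},\ldots,T_{k,j-1}$ partition the set of midpoints
of the cells of $(k,j)$. The latter statement is true for $j=1$ too.

We compute the contribution of the $k$th star to $\phi_e$ on a cell of
$e=(k,j)$. Suppose first that $j\geq1$. By (D1), each point of $T_{k,i}$ with
$i<j$ carries mass $a_{k,j}/p_e$, which does not depend on $i$. So these nodes
together put mass $a_{k,j}/p_e$ at the midpoint and nothing elsewhere in the
cell. For $l>j$, each point of $T_{k,l}$ carries mass $a_{k,l}/p_e$. The ends of
the cell lie in $2^{1-l}h_k\Z$, so the cell contains $2^{\,l-j}$ points of
$T_{k,l}$, placed symmetrically. The contribution is therefore symmetric, with
mass
\[\frac1{p_e}\sum_{l=j}^s2^{\,l-j}a_{k,l}.\]
Suppose next that $j=0$. For each $l\geq1$ the cell contains $2^{\,l-1}$
symmetrically placed points of $T_{k,l}$, each of mass $a_{k,l}/p_e$. Since
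$s\geq 2$, we may apply (D2) with $j=1$, and the total mass is $2p_{k,1}^2/p_e$.

This proves (2). Part (3) now follows from (D2) for the nodes $(k,j)$ with
$1\leq j<s$, from (D3) for the nodes $(k,s)$, and from (D4) for the root.\QED

\underline{Step 3: A long game.}

\res{Lemma 3.3}{A doubling matrix of type $(s,K)$ has a timed game of length at
least $2^{(s-1)K+1}$.}

{\em Proof.} The midpoints of the cells of the root $e$ are the integers. Add a
point mass to $\phi_e$ at each integer so that these cells also have mass $2p_e$.
This changes nothing on the interval $(0,1)$.

For every node $e$, define $g_e$ on the closure of each cell as the solution of
$g_e''=-\phi_e$ that vanishes at both ends. This function is piecewise linear and
concave, and it is positive inside the cell. By Lemma 3.2 it is symmetric about
the midpoint, and its slope drops by $2p_e$ across the cell. So its first slope
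is $p_e$ and its last slope is $-p_e$.

Thus $g_e\geq0$ on $\R$, with zero set $T_e$. Put $\lambda=-g'$. At $t\in T_e$ we
have $\lambda_e(t-)=p_e$ and $\lambda_e(t+)=-p_e$. At any other $t\in(0,1)$, the
number $\lambda_e$ increases by
\[\phi_e(\{t\})=-\sum_{f\,:\,t\in T_f}M_{fe}\,p_f
=-\sum_{f\,:\,g_f(t)=0}M_{fe}\,\lambda_f(t-).\]
Lemma 3.2(1) gives (T2), and then these formulas give (T3) on $(0,1)$. Hence for
small $\eta>0$ the restriction of $g$ to $[\eta,1-\eta]$ is a timed game that
fires each $e$ at every point of $T_e\cap(0,1)$.

For the nodes $e$ other than the $(k,1)$ we have $T_e=\tau_e(\Z+\frac12)$, and
$\tau_e$ takes each of the values $1,\frac12,\frac14,\ldots,2^{-(s-1)K}$ once.
Such a node is fired $1/\tau_e$ times, which makes $2^{(s-1)K+1}-1$ firings. In
addition, the node $(2,1)$ is fired at time $\frac12$.\QED

\underline{Step 4: The spectral radius is less than $2$.}
As in \S 4 of \cite{DE}, we pass to the matrix $A:=2I-M$. We need one part of the
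Perron--Frobenius theorem: an indecomposable nonnegative square matrix $A$ has an
eigenvector with positive entries whose eigenvalue is the spectral radius
$\varrho(A)$.

\res{Lemma 3.4}{Every doubling matrix is positive definite.}

{\em Proof.} The matrix $A$ is symmetric, nonnegative and indecomposable. Put
$\nu_e=p_e/\tau_e$. Then $(A\nu)_e$ is the average mass of $\phi_e$ per unit of
time. By Lemma 3.2, $(A\nu)_e=2\nu_e$ at every node but the root, and
$(A\nu)_e<2\nu_e$ at the root. Let $\omega$ be a positive eigenvector for
$\varrho(A)$. Then
$\varrho(A)\langle\omega,\nu\rangle=\langle\omega,A\nu\rangle<2\langle\omega,\nu\rangle$.
So $\varrho(A)<2$, and all eigenvalues of $M$ are positive.\QED

Lemmas 3.1, 3.3 and 3.4 combine to give the following.

\res{Proposition 3.5}{If some configuration of $n$ balls in $\R^d$ has a doubling
matrix of type $(s,K)$ as its contact matrix, then $N(n,d)\geq2^{(s-1)K+1}$.}

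\underline{Step 5: Stars that fit in $\R^d$.}
We now take $s=d$. Each star is to consist of the $d+1$ contacts of one ball, so
its $d+1$ directions must be linearly dependent. We achieve this by making the
first two directions nearly opposite. Let $\bas_1,\ldots,\bas_d$ be the standard
basis. All limits below are taken as $\varepsilon\to0$, with $d$ and $K$ fixed.

\res{Lemma 3.6}{For all small $\varepsilon>0$ there are a doubling matrix $M$ of
type $(d,K)$ and unit vectors $w_{k,j}\in\R^d$, for $1\leq k\leq K$ and
$0\leq j\leq d$, such that $\langle w_{k,i},w_{k,j}\rangle=M_{(k,i),(k,j)}$ for
$i\neq j$. They can be chosen so that $w_{k,0}\to-\bas_1$ and $w_{k,j}\to\bas_j$
for $j\geq1$.}

{\em Proof.} We build the stars in the order $k=K,K-1,\ldots,1$, together with
numbers $\beta_k\to\frac12$. Start with $\beta_{K+1}=0$. Given $\beta_{k+1}$, put
$q_j=\varepsilon^j$ for $1\leq j\leq d$, and define $b_d,b_{d-1},\ldots,b_1$ by
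\[b_d=2(1-\beta_{k+1}^2)\,q_d^2,\qquad
b_j=2q_j^2-\sum_{l=j+1}^d2^{\,l-j}b_l\quad(j<d).\]
Then $b_d/q_d^2$ tends to $2$ or to $\frac32$, and $b_j/q_j^2\to2$ for $j<d$. In
particular all $b_j$ are positive for small $\varepsilon$.

Consider the symmetric $d\times d$ matrix with diagonal entries $1$ and with
entries $-b_j/(q_iq_j)$ for $1\leq i<j\leq d$. These entries are
$O(\varepsilon^{j-i})$, so the matrix tends to the identity. Let
$w_{k,1},\ldots,w_{k,d}$ be the columns of its positive definite square root.
They have this matrix as their Gram matrix, and $w_{k,j}\to\bas_j$.

Let $z\in\R^d$ be the unique vector with $\langle z,w_{k,j}\rangle=-b_j/q_j$ for
$1\leq j\leq d$. Since $d\geq2$ we have $b_1/q_1^2\to2$, while
$b_j/q_j=O(\varepsilon^2)$ for $j\geq2$. Hence $z/\varepsilon\to-2\bas_1$. Put
\[q_0=|z|,\qquad w_{k,0}=z/q_0,\qquad\beta_k=q_1/q_0.\]
Then $w_{k,0}\to-\bas_1$ and $\beta_k\to\frac12$. Moreover
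$\langle w_{k,i},w_{k,j}\rangle=-b_j/(q_iq_j)$ for all $0\leq i<j\leq d$.

Write $q_{k,j}$ and $b_{k,j}$ for the numbers found at stage $k$. Put
$p_{k,j}=\sigma_kq_{k,j}$ and $a_{k,j}=\sigma_k^2b_{k,j}$, where $\sigma_1=1$ and
the other $\sigma_k>0$ are chosen so that $p_{k+1,0}=p_{k,d}$. Define $M$ by (D1).
The factors $\sigma_k$ cancel there, so the vectors have the stated inner
products. Condition (D2) is the definition of $b_j$ for $j<d$. Condition (D3) is
the definition of $b_d$, because $p_{k+1,1}=\beta_{k+1}p_{k,d}$. Condition (D4)
says that $\beta_1<1$.\QED

\underline{Step 6: Placing the balls.}
We choose orthogonal maps $Q_k$ of $\R^d$, each tending to a permutation matrix
$P_k$, such that $Q_{k+1}w_{k+1,0}=-Q_kw_{k,d}$. Start with $Q_1=I$. Given $Q_k$,
pick a permutation matrix $P_{k+1}$ with $P_{k+1}\bas_1=P_k\bas_d$. The unit
vectors $P_{k+1}w_{k+1,0}$ and $-Q_kw_{k,d}$ have the same limit. So a rotation
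tending to the identity carries the first to the second. Let $Q_{k+1}$ be
$P_{k+1}$ followed by this rotation.

Put $u_{k,j}=Q_kw_{k,j}$. Define points
\[c_1=0,\qquad c_0=u_{1,0},\qquad y_{k,j}=c_k+u_{k,j}\quad(1\leq j\leq d),
\qquad c_{k+1}=y_{k,d},\]
for $k=1,\ldots,K$ in turn. Our $dK+2$ balls are centered at $c_0$, $c_1$ and the
$y_{k,j}$. To the node $(k,j)$ we assign the pair $\{c_k,\,c_k+u_{k,j}\}$, whose
points are at distance $1$. This respects the identification of $(k,d)$ with
$(k+1,0)$, since $u_{k+1,0}=-u_{k,d}$. The assigned pairs form a tree. See Figure
3.1.

\begin{figure}[ht]
\begin{center}
Figure 3.1: The limiting centers and the assigned pairs for $d=2$, $K=4$.

\vspace{2ex}
\setlength{\unitlength}{0.45in}
\begin{picture}(4,3.7)(-1.5,-0.5)
\put(-1,0){\circle*{0.14}}\put(0,0){\circle*{0.14}}\put(1,0){\circle*{0.14}}
\put(0,1){\circle*{0.14}}\put(0,2){\circle*{0.14}}\put(1,1){\circle*{0.14}}
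\put(2,1){\circle*{0.14}}\put(1,2){\circle*{0.14}}\put(1,3){\circle*{0.14}}
\put(2,2){\circle*{0.14}}
\put(-1,0){\line(1,0){2}}\put(0,0){\line(0,1){2}}\put(0,1){\line(1,0){2}}
\put(1,1){\line(0,1){2}}\put(1,2){\line(1,0){1}}
\put(-1.12,-0.35){\small $c_0$}\put(-0.12,-0.35){\small $c_1$}
\put(-0.45,0.93){\small $c_2$}\put(0.88,0.65){\small $c_3$}
\put(0.55,1.93){\small $c_4$}\put(2.15,1.93){\small $c_5$}
\end{picture}
\end{center}
\end{figure}

\res{Lemma 3.7}{For small $\varepsilon$, every pair of centers that is not
assigned to a node is at distance greater than $1$.}

{\em Proof.} Each center tends to a point of $\Z^d$. Call the coordinate sum of
that point the {\em height} of the center. Then $c_0$ has height $-1$, $c_1$ has
height $0$, and $y_{k,j}$ has height $k$. The vectors $u_{k,1},\ldots,u_{k,d}$
tend to distinct basis vectors, so the limit points are all distinct. Two
distinct lattice points are at distance at least $\sqrt2$ unless their coordinate
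sums differ by exactly $1$. So only centers of consecutive heights need
attention.

The unassigned pairs of this kind are the pairs $\{y_{k,i},\,y_{k+1,j}\}$ with
$i<d$. For these,
\[\langle y_{k+1,j}-y_{k,i},\,u_{k,d}\rangle
=\langle u_{k,d}+u_{k+1,j}-u_{k,i},\,u_{k,d}\rangle
=1-M_{(k+1,0),(k+1,j)}-M_{(k,i),(k,d)}.\]
Both amplitudes are negative by (D1). So the distance exceeds $1$.\QED

\underline{Conclusion of the proof of Theorem 2.1.}
The hypothesis $n\geq2d+2$ says that $K\geq2$. By Lemma 3.7 the $dK+2$ centers
form a configuration whose contacts are exactly the assigned pairs. Two contacts
share a ball only if they lie in a common star. For the $k$th star that ball is
centered at $c_k$, and the directions there are the $u_{k,j}$. So the contact
matrix is the doubling matrix of Lemma 3.6. Since $n\geq dK+2$, Proposition 3.5
gives the stated bound. When $d=2$ we have $K+1=\lfloor n/2\rfloor$.\QED

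\noindent{\bf Remark}\ \ The collisions produced by Lemma 3.1 are transversal and
occur at distinct times. So the bound is attained on an open set of initial
positions and velocities.

\sect{4.\ \ A stronger bound in high dimensions}

The games of \S 3 gain at most a factor of $2$ for each contact, and a tree has
fewer contacts than balls. To pass $2^n$ we let a ball take part in many stars,
while keeping contacts from different stars exactly perpendicular where they
meet. This section proves:

\res{Theorem 4.1}{Let $s\geq2$ and $d\geq260s^2$, and let $K$ be a positive
multiple of $\binom{4s}{2s}$. Then $N(K+2,d)\geq2^{(s-1)K+1}$. Consequently:
(1) For every $d\geq2$,
\[\liminf_{n\to\infty}\frac{\log_2N(n,d)}{n}\geq\Big\lfloor\sqrt{d/260}\Big\rfloor-1.\]
(2) If $d\geq17(\log_2n)^2$, then $N(n,d)\geq n^{(1/4-o(1))n}$ as $n\to\infty$.}

We prove this after two lemmas. The first is a standard fact about frameworks.

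\res{Lemma 4.2}{Let $x_1,\ldots,x_n\in\R^d$, and let $\mathcal P$ be a set of
pairs of indices. Suppose that for each $i$ the vectors $x_j-x_i$ with
$\{i,j\}\in\mathcal P$ are linearly independent. Then every sufficiently small
change in the squared distances of the pairs in $\mathcal P$ is achieved by moving
the points. The displacement can be taken to tend to zero with the change.}

{\em Proof.} Suppose the differentials of these squared distances satisfy a
linear relation with coefficients $\theta_{ij}$. Its component at $x_i$ reads
$\sum_j\theta_{ij}(x_i-x_j)=0$. So all $\theta_{ij}$ vanish. The map from points
to squared distances is therefore a submersion at $x$.\QED

Fix $s\geq2$ and put $\ell=4s-1$. The {\em middle levels graph} $H$ has as
vertices the subsets of $\{1,\ldots,\ell\}$ of size $2s-1$ or $2s$. Two of them
are adjacent when one properly contains the other. This graph is bipartite and
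$2s$-regular, and it has $m:=\binom{4s}{2s}$ vertices. It has no $4$-cycle,
because a common neighbor of two sets of the smaller size must be their union.
We use the following result of M\"utze \cite{Mu}.

\res{Theorem (M\"utze)}{For each $r\geq1$, the containment graph on the
$r$-element and $(r+1)$-element subsets of a $(2r+1)$-element set has a Hamilton
cycle.}

\res{Lemma 4.3}{The vertices $X$ of $H$ can be mapped to points $y_X$ of a
Euclidean space of dimension at most $\ell+128s^2$ so that the following hold.
(1) Adjacent vertices are at distance $1$, vertices with a common neighbor are at
distance $\sqrt2$, and all other pairs are at distance greater than $1$. (2) For
each $X$, the vectors $y_Y-y_X$ with $Y$ at graph distance $1$ or $2$ from $X$
are linearly independent.}

{\em Proof.} By Bertrand's postulate there is a prime $P$ with $\ell<P<2\ell$.
Following Graham and Sloane \cite{GS}, give $X$ the color
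\[\chi(X)=\Big(|X|,\ \sum_{i\in X}i\bmod P,\ \sum_{i\in X}i^2\bmod P\Big).\]
There are at most $2P^2\leq128s^2$ colors. Distinct sets $X$ and $Y$ whose
symmetric difference has at most four elements get different colors. Otherwise
$X\setminus Y$ and $Y\setminus X$ would be disjoint sets of residues, both of
size $1$ or both of size $2$, with equal sums and equal sums of squares. Since
$P$ is odd, they would be the root sets of the same monic polynomial, which is
impossible.

Let $\pi_X$ be the projection of the indicator vector of $X$ onto the hyperplane
of $\R^\ell$ where the coordinates sum to zero. Take orthonormal vectors
$\bas_\chi$ indexed by the colors, and put
\[y_X=(\ell+1)^{-1/2}\big(\sqrt\ell\,\pi_X,\ \bas_{\chi(X)}\big).\]
If the symmetric difference of $X$ and $Y$ has $h$ elements, then
\[(\ell+1)\,|y_X-y_Y|^2=\ell h-(|X|-|Y|)^2+|\bas_{\chi(X)}-\bas_{\chi(Y)}|^2 .\]
This equals $\ell+1$ for $h=1$ and $2\ell+2$ for $h=2$. It is at least $3\ell-1$
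for $h\geq3$. This proves (1). The vertices within graph distance $2$ of $X$ have
pairwise different colors. So their images are affinely independent, which proves
(2).\QED

{\em Proof of Theorem 4.1.} We first describe the graph of contacts. Fix a
Hamilton cycle of $H$. The edges outside it form a $(2s-2)$-regular graph. Orient
them along Euler tours of the components, so that each vertex has $s-1$ outgoing
edges. Take $K/m$ disjoint copies of $H$. List their vertices as
$c_1,\ldots,c_K$, copy by copy, following the Hamilton cycle within each copy.
Add two more vertices $c_0$ and $c_{K+1}$. The copies and these two single
vertices will be called {\em blocks}.

Call $\{c_k,c_{k+1}\}$ a {\em bridge} if it joins two blocks. In each copy, the
edge of $H$ from the last vertex to the first is the {\em closing edge}. Let
$\Gamma$ be the graph on $c_0,\ldots,c_{K+1}$ formed by the bridges and by all
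edges of the copies except the closing edges. It has no $3$-cycle or $4$-cycle.
For $1\leq k\leq K$, label $\{c_{k-1},c_k\}$ by $(k,0)$, label $\{c_k,c_{k+1}\}$
by $(k,s)$, and label the outgoing edges at $c_k$ by $(k,1),\ldots,(k,s-1)$. This
is a bijection from the edges of $\Gamma$ to the nodes of type $(s,K)$. All edges
of the $k$th star contain $c_k$.

Next we choose the matrix. Put $p_{k,j}=\varepsilon^{(k-1)s+j}$, and solve (D3)
and (D2) for the $a_{k,j}$. Then $a_{k,j}/p_{k,j}^2\to2$ as $\varepsilon\to0$. So
for small $\varepsilon$, (D1) defines a doubling matrix $M$, and all of its
amplitudes tend to $0$.

We now place the vertices so that adjacent edges of $\Gamma$ are perpendicular.
Let $V_0$ and $V_1$ be copies of the space of Lemma 4.3, and work in the
orthogonal sum $V_0\oplus V_1\oplus\R\bas$, where $|\bas|=1$. Its dimension is at
most $256s^2+8s\leq d$. Place the successive copies of $H$ as in Lemma 4.3,
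alternately in translates of $V_0$ and of $V_1$. Choose the translates, and the
points $c_0$ and $c_{K+1}$, so that $c_{k+1}-c_k=\bas$ for every bridge. Then the
edges of $\Gamma$ and the closing edges have length $1$. Vertices with a common
neighbor in $\Gamma$ are at distance $\sqrt2$. Let $\mathcal P$ consist of the
pairs of these three kinds.

Every pair outside $\mathcal P$ is at distance greater than $1$. Within a block
this is Lemma 4.3(1). Two points in consecutive blocks differ by $\bas$ plus a
vector of $V_0$ plus a vector of $V_1$, and both of these vectors vanish only for
the bridge. Points in blocks that are not consecutive differ by at least $2$ in
the direction $\bas$.

We check the hypothesis of Lemma 4.2 at a vertex $v$. Say the block of $v$ is
parallel to $V_0$, so the neighboring blocks are parallel to $V_1$. The vectors
from $v$ to its partners in the same block lie in $V_0$, and they are independent
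by Lemma 4.3(2). The vertex $v$ has partners in another block only if it equals,
or is adjacent in $\Gamma$ to, the first or last vertex of its own block. In a
copy of $H$, the first and last vertices are not adjacent in $\Gamma$. They also
have no common neighbor, since they are adjacent in the bipartite graph $H$. So
$v$ has partners in at most one other block. The same is clear for $c_0$ and
$c_{K+1}$. These partners are the end $w$ of the bridge in that block and
possibly the $\Gamma$-neighbors $w'$ of $w$ within that block. Modulo $V_0$, the
corresponding vectors are $\pm\bas$ and $\pm\bas+(w'-w)$, with a common sign. They
are independent, because the vectors $w'-w$ are independent in $V_1$.

By Lemma 4.2, for small $\varepsilon$ we may move the points slightly so that:
\begin{itemize}
\item each edge of $\Gamma$ still has length $1$;
\item each closing edge has squared length $1+\varepsilon$;
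\item whenever $e=\{v,w\}$ and $f=\{v,w'\}$ are distinct edges of $\Gamma$, we
have $|w-w'|^2=2-2M_{ef}$.
\end{itemize}
No pair receives two prescriptions, because $\Gamma$ and $H$ have no $3$-cycles or
$4$-cycles. Pairs outside $\mathcal P$ remain at distance greater than $1$. So the
$K+2$ points form a configuration whose contacts are exactly the edges of
$\Gamma$. By the law of cosines, the directions of $e$ and $f$ at a common ball
have inner product $M_{ef}$. Disjoint edges lie in no common star, so their
amplitude is $0$. Hence the contact matrix is $M$, and Proposition 3.5 gives
$N(K+2,d)\geq2^{(s-1)K+1}$.

For (1), take $s=\lfloor\sqrt{d/260}\rfloor$ and $K=m\lfloor(n-2)/m\rfloor$.
There is nothing to prove if $s<2$. For (2), take
$s=\lfloor\frac14\log_2(n/\log_2n)\rfloor$ and define $K$ in the same way. Then
$260s^2\leq17(\log_2n)^2$. Also $m\leq16^s\leq n/\log_2n$, so $K=(1-o(1))n$. Thus
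$(s-1)K=(\frac14-o(1))\,n\log_2n$.\QED

\sect{5.\ \ Comments on related work}

In \cite{DE} each product of opposite amplitudes is required to be at least $4$
or of the form $4\cos^2(\pi/k)$. Under that condition the length of a terminating
game does not depend on the order of play. Our planar matrices are arbitrarily
close to a matrix of this kind. Indeed, as $\varepsilon\to0$ the matrix of Lemma
3.6 with $d=2$ tends to the Cartan matrix of $K$ copies of $\mathsf{A}_2$ and one
copy of $\mathsf{A}_1$. No game for that limit has more than $3K+1$ firings. Yet
for every small $\varepsilon>0$ there is a game with at least $2^{K+1}$ firings.
So the inequality $\varrho(A)<2$ survives a small change of the amplitudes, while
the bound on the length of a game does not.

In the pinned model of \cite{ABD} the balls keep their places, and the collision
rule is applied to touching pairs in an arbitrary order. This is the numbers game
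for the contact matrix, without timing. By Lemma 3.3, the lower bounds of
Theorems 2.1 and 4.1 hold for pinned balls as well.

We have not improved the upper bound. For fixed $d\geq2$, the quantity
$\log N(n,d)$ now lies between constant multiples of $n$ and of $n\log n$, and we
do not know whether the logarithm can be removed. If it can, then by Theorem 4.1
the constant must grow at least like $\sqrt d$.

\end{document}
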